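# Cercignani's inequality for the Landau–Fermi–Dirac equation at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the entropy production of the Landau–Fermi–Dirac operator controls the relative entropy for every quantum parameter below saturation. No lower bound on $1-\varepsilon f$ is assumed. For hard potentials and Maxwell molecules the inequality is linear, and its best constant is of exact order $\sqrt{\varepsilon_{\rm sat}-\varepsilon}$. A version with moments holds for soft potentials, including the Coulomb potential. This gives explicit relaxation rates for large data at all temperatures, answering a question of Alonso, Bagland, Desvillettes and Lods. We also show that large solutions of the inhomogeneous Coulomb equation on the torus converge strongly to a global Fermi–Dirac state.

## 1. Introduction

### 1.1. Setting

Let $\gamma\in[-3,1]$ and $\alpha=\max(-\gamma,0)$. The Landau–Fermi–Dirac equation for $0\le f\le1/\varepsilon$ on $\mathbb R^3$ is
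$$\partial_tf=Q(f):=\nabla\cdot\int|v-w|^{\gamma+2}\,\Pi(v-w)\,(F_*\nabla f-F\nabla f_*)\,dw,\qquad F=f(1-\varepsilon f).$$
Here $\Pi(z)$ is the projection onto $z^\perp$, and a star denotes evaluation at $w$. The Coulomb case is $\gamma=-3$.

For $f\in W^{1,1}_{\rm loc}$, put $\xi=\nabla f/F$ where $F>0$ and $\xi=0$ elsewhere. Then $\nabla f=F\xi$ a.e. With
$$q(v,w)=(v-w)\times(\xi(v)-\xi(w)),$$
the entropy production and the weak form of $Q$ are
$$D(f)=\frac12\iint|v-w|^\gamma FF_*|q|^2,$$
$$\langle Q(f),\varphi\rangle=-\frac12\iint|v-w|^\gamma FF_*\;q\cdot\big[(v-w)\times(\nabla\varphi-\nabla\varphi_*)\big].\tag{1.1}$$
We set $D(f)=\infty$ if $f\notin W^{1,1}_{\rm loc}$. The entropy and the relative entropy are
$$S(f)=\frac1\varepsilon\int\mathsf s(\varepsilon f),\qquad \mathcal H(f|M)=\frac1\varepsilon\int\operatorname{kl}(\varepsilon f,\varepsilon M),$$
where $\mathsf s(x)=-x\log x-(1-x)\log(1-x)$ and $\operatorname{kl}(x,y)=x\log\frac xy+(1-x)\log\frac{1-x}{1-y}$.

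A *Fermi–Dirac state* is a function $\varepsilon^{-1}(1+e^{\beta|v-u|^2/2-\mu})^{-1}$ with $\beta>0$. Its temperature is $1/\beta$. We call $f$ *normalized* if
$$0\le f\le1/\varepsilon,\qquad \int f\,(1,v,|v|^2)\,dv=(1,0,3).$$
This can always be arranged by translation and scaling, and it forces $\varepsilon\le\varepsilon_{\rm sat}:=\frac{4\pi}3\,5^{3/2}$.

For $0<\varepsilon<\varepsilon_{\rm sat}$ there is a unique normalized Fermi–Dirac state $M_\varepsilon$ [Lu]. We denote its temperature by $T$. Lemma 7 shows that
$$T\asymp\sqrt{1-\varepsilon/\varepsilon_{\rm sat}}.$$
For normalized $f$ one has $\mathcal H(f|M_\varepsilon)=S(M_\varepsilon)-S(f)$, and $\|f-M_\varepsilon\|_{L^1}^2\le2\mathcal H(f|M_\varepsilon)$ by [LW].

### 1.2. Previous results

Cercignani's conjecture asks for an inequality $D\ge c\,\mathcal H$. For the classical Landau operator ($\varepsilon=0$) with $\gamma=0$, it was proved by Desvillettes and Villani [DV].

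For $\varepsilon>0$ and $\gamma\geq0$, Alonso, Bagland, Desvillettes and Lods [ABDL1] assumed a *saturation gap* $1-\varepsilon f\ge\kappa_0>0$ and proved
$$D(f)\ge2\lambda(f)\Big[\frac1{2T}-\frac{12\varepsilon^2}{\kappa_0^4}\max\big(\|f\|_\infty^2,\|M_\varepsilon\|_\infty^2\big)\Big]\mathcal H(f|M_\varepsilon).$$
Here $\lambda(f)$ depends on $\kappa_0$ and on weighted norms of $f$. Borsoni [Bo] transferred classical inequalities to fermions under the same gap assumption; see also [D2]. To our knowledge, all earlier inequalities of this type require a gap. At low temperature, even $M_\varepsilon$ has a gap of at most $e^{-c/T}$.

The following was known about the dynamics.

* Explicit rates for large data were known for $\varepsilon$ below a threshold smaller than $\varepsilon_{\rm sat}$. They are exponential for $\gamma\in(0,1]$ [ABL, ABDL1] and algebraic for $\gamma\in(-2,0)$ [ABDL2]. Reaching $\varepsilon_{\rm sat}$ is posed as an open problem in [ABDL1, §1.2].
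* For $\gamma=-3$, Golding, Gualdani and Zamponi [GGZ] proved convergence without a rate, and an algebraic rate for data close to equilibrium.
* Alonso and Lods [AL] recently treated arbitrarily cold data for the simpler Fermi–Dirac–Fokker–Planck equation. They use its $L^1$ contraction property to show that a gap eventually appears.
* For the inhomogeneous Coulomb equation, Sampaio [Sa] constructed global weak solutions. Golding and Henderson [GH] constructed global smooth solutions on the torus for large data, and left their long-time behaviour open.

### 1.3. Results

Write $\langle v\rangle=(1+|v|^2)^{1/2}$ and $\mathfrak m_k(f)=\int f\langle v\rangle^k$.

**Theorem 1.** *Let $0<\varepsilon<\varepsilon_{\rm sat}$, and let $f$ be normalized with $\int f\log f\le H_0$.*

*(a) If $\gamma\in[0,1]$, then*
$$D(f)\ge c(\gamma,H_0)\;T\,\mathcal H(f|M_\varepsilon).$$

*(b) If $\gamma\in[-3,0)$ and $k>2$, then*
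$$D(f)\ge c(\gamma,H_0,k)\;\mathfrak m_k(f)^{-\frac{\alpha}{k-2}}\,\big(T\,\mathcal H(f|M_\varepsilon)\big)^{1+\frac\alpha{k-2}}.$$

*(c) The factor $T$ in (a) is sharp. There is an absolute constant $C$ such that, for every $\varepsilon$ and $\gamma$, some smooth normalized $f\neq M_\varepsilon$ satisfies $f\le C$ and $D(f)\le C\,T\,\mathcal H(f|M_\varepsilon)$.*

The constants $c$ are positive and independent of $\varepsilon$. They are computable, since the proof uses no compactness argument. The hypothesis always holds with $H_0=\log(1/\varepsilon)$, so it matters only for uniformity as $\varepsilon\to0$.

By a *solution* we mean a function $0\le f(t,v)\le 1/\varepsilon$ with three properties:

* it conserves mass, momentum and energy;
* $\int f(t)\varphi-\int f(s)\varphi=\int_s^t\langle Q(f),\varphi\rangle$ for compactly supported $\varphi\in W^{2,\infty}$;
* it satisfies the H-theorem
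$$S(f(t))\ge S(f(s))+\int_s^tD(f(\tau))\,d\tau,\qquad0\le s\le t.\tag{1.2}$$

These are the standard properties of the solutions studied in [Ba, ABL, ABDL2, GGZ]. We use nothing else about them.

**Theorem 2.** *Let $0<\varepsilon<\varepsilon_{\rm sat}$. Let $f$ be a solution whose initial datum is normalized and satisfies $\int f_{\rm in}\log f_{\rm in}\le H_0$.*

*(a) If $\gamma\in[0,1]$, then with $c=c(\gamma,H_0)>0$,*
$$\mathcal H(f(t)|M_\varepsilon)\le e^{-cTt}\,\mathcal H(f_{\rm in}|M_\varepsilon)\qquad\text{for all }t\ge0.$$

*(b) If $\gamma\in[-3,0)$, $k\ge6$ and $\mathfrak m_k(f_{\rm in})<\infty$, then with $C=C(\gamma,H_0,k,\mathfrak m_k(f_{\rm in}))$,*
$$\mathcal H(f(t)|M_\varepsilon)\le C\,T^{-1-\frac{k-2}\alpha}\,(1+t)^{-\frac{k-2}{\alpha(1+\alpha)}}.$$

In particular, for the Coulomb potential and data with all moments finite, the decay is faster than any power of $t$.

Every saturated state $\varepsilon^{-1}\mathbf 1_A$ is formally stationary, because $F=0$. One might expect solutions to linger near such states. Theorem 2 shows that they do not: its bounds are uniform as $S(f_{\rm in})\to0$.

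The absence of a gap assumption also lets us apply our estimates pointwise in $(t,x)$ to
$$\partial_tf+v\cdot\nabla_xf=Q(f),\qquad x\in\mathbb T^3=\mathbb R^3/\mathbb Z^3.\tag{1.3}$$

**Theorem 3.** *Let $\gamma=-3$ and $\varepsilon=1$. Let $0\le f\le1$ be a global distributional solution of (1.3), with $Q$ given by (1.1), that is weakly continuous in time. Assume that:*

* *the total mass and momentum are finite and conserved, and the total energy is bounded;*
* *(1.2) holds after integration in $x$;*
* *the initial entropy is positive.*

*Then there is a Fermi–Dirac state $M_\infty(v)$ such that*
$$\|f(t)-M_\infty\|_{L^1(\mathbb T^3\times\mathbb R^3)}\to0\qquad(t\to\infty).$$
*It is determined by the mass, the momentum and the limit of the entropy.*

This covers the smooth, rapidly decaying solutions of [GH], and it needs no uniform-in-time bound on the hydrodynamic fields. Theorem 3 gives no rate. It also does not exclude that part of the energy escapes to infinite velocities as $t\to\infty$.

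### 1.4. Method

Recovering $\xi$ from $q$ by linear algebra is an idea of Desvillettes [D1]. It is usually done by averaging against $F\,dw$, and this measure degenerates near saturation. We instead sample three points from $|\nabla f|\,dw$, which cannot degenerate. These points select an inverse temperature $\beta$, possibly much larger than $1/T$, such that $\xi\approx-\beta(v-u)$ (Section 2).

We then prove a logarithmic Sobolev inequality with the degenerate mobility $F$ (Section 3). Its error terms carry exactly the power of $\beta$ that a thermodynamic comparison can absorb (Section 4). The bound $F|\xi|^2+F|Y|^2\ge2|Y||\nabla f|$, used below, is the Modica–Mortola trick from the theory of phase transitions.

Implicit constants depend only on $\gamma$ and $H_0$ unless stated otherwise. We use the standard facts that, for $f$ as in Theorem 1, $\int f\log_+f\lesssim1$ and hence $\int_Af\to0$ uniformly as $|A|\to0$.

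## 2. Three points select a temperature

**Proposition 4.** *There are $R_0\ge1$ and $d_0>0$, depending only on $\gamma$ and $H_0$, with the following property. Let $f$ be normalized with $\int f\log f\le H_0$. Let $R\ge R_0$, and suppose $d:=R^\alpha D(f)\le d_0$. Then there are $\beta\gtrsim1$ and $u\in\mathbb R^3$ with $|u|\lesssim1$ such that, with $\eta=\xi+\beta(v-u)$ and $\chi=\langle v/R\rangle^{-\alpha}$,*
$$\int\chi F\big(|\eta|^2+|(v-u)\times\eta|^2\big)\lesssim\beta d,\tag{2.1}$$
$$\int\chi F\big(|\xi|^2+\beta^2|v-u|^2\big)\lesssim\beta.\tag{2.2}$$

**Proof.** *Step 1: $|\nabla f|$ does not concentrate near a line.* Let $0\le\vartheta\le1$ be smooth, supported in $B_K$, equal to $1$ on $B_{K/2}$, with $|\nabla\vartheta|\le4/K$. Given a line with unit direction $e$, let $U$ be the set of points at distance greater than $\delta$ from it. Since $U$ is invariant under translations along $e$,
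$$K\int_{U\cap B_K}|\nabla f|\ge\int_Uf\,\partial_e\big((v\cdot e)\vartheta\big)\ge1-\int_{B_K\setminus U}f-5\int_{|v|>K/2}f\ge\frac12,$$
once we fix $K$ large and then $\delta$ small. Define the measure
$$d\lambda=|\nabla f|\,\mathbf 1_{\{|v|<K,\ |\xi|\ge1/(4K)\}}\,dv.$$
Since $|\nabla f|=F|\xi|$ and $\int F\le1$, we get
$$\lambda(U)\ge\frac1{4K}\qquad\text{for every line.}\tag{2.3}$$

Partition $B_K$ into $J\lesssim1$ cells whose diameter is a small multiple of $\delta^2/K$. Call a cell heavy if its $\lambda$-measure is at least $1/(4KJ)$. By (2.3), every set $U$ meets a heavy cell.

We can therefore choose points $z_1,z_2,z_3$ in heavy cells $A_1,A_2,A_3$ such that $|z_2-z_1|>\delta$ and $z_3$ is at distance greater than $\delta$ from the line $z_1z_2$. As the cells are small,
$$|(w_2-w_1)\times(w_3-w_1)|\ge\delta^2/2\qquad\text{for all }w_i\in A_i.\tag{2.4}$$

*Step 2: choice of the points.* Draw $w_i\in A_i$ independently with laws $\lambda|_{A_i}/\lambda(A_i)$, and write $\xi_i=\xi(w_i)$. We have $d\lambda/|\xi|\le F\,dv$ and $|w_i-w_j|\asymp1$ for $i\ne j$. Hence the random variable
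$$\sum_i\frac1{|\xi_i|}\int|v-w_i|^\gamma F\,|q(v,w_i)|^2\,dv+\sum_{i<j}\frac{|q(w_i,w_j)|^2}{|\xi_i||\xi_j|}$$
has mean $\lesssim D(f)$. Fix a triple for which it does not exceed its mean, and put $\Lambda=\max_i|\xi_i|\gtrsim1$.

Then $|q(w_i,w_j)|\lesssim\Lambda\sqrt d$. So there are scalars $\beta_{ij}$ with
$$\xi_i-\xi_j=-\beta_{ij}(w_i-w_j)+O(\Lambda\sqrt d).$$
Summing around the triangle and using (2.4), we see that the three $\beta_{ij}$ agree up to $O(\Lambda\sqrt d)$. Thus there are $\beta\in\mathbb R$ and $b\in\mathbb R^3$ such that
$$\xi_i=b-\beta w_i+e_i,\qquad|e_i|\lesssim\Lambda\sqrt d.$$
If $d_0$ is small, then $|\beta|+|b|\asymp\Lambda$.

*Step 3: reconstruction of $\xi$.* There are a constant $\delta_1>0$ and matrix fields $P_i(v)$ with
$$\sum_{i=1}^3P_i(v)\big[(v-w_i)\times z\big]=z\qquad\text{for all }v,z\in\mathbb R^3,\tag{2.5}$$
such that $\|P_i\|_{W^{1,\infty}}\lesssim1$, $P_i$ is constant outside $B_{K+1}$, and $P_i=0$ on $B_{\delta_1}(w_i)$.

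To construct them, note that $z\mapsto(a\times z,a'\times z)$ has a left inverse that is smooth in $(a,a')$ where $a\times a'\ne0$. Take $a=w_1-w_2$ and $a'=w_1-w_3$, and write $w_1-w_j=(v-w_j)-(v-w_1)$. This gives constant matrices satisfying (2.5). On $B_{2\delta_1}(w_i)$, take instead $a=v-w_j$ and $a'=v-w_l$, where $j,l$ are the other two indices. Glue these choices with a partition of unity.

Define
$$Y(v)=\sum_iP_i\big[(v-w_i)\times\xi_i\big]=b-\beta v+Z(v),\qquad Z(v)=\sum_iP_i\big[(v-w_i)\times e_i\big].$$
Then $|Z(0)|+\operatorname{Lip}Z\lesssim\Lambda\sqrt d$ and $\xi-Y=\sum_iP_i\,q(\cdot,w_i)$. Since $\chi\lesssim R^\alpha|v-w_i|^\gamma$ for $|v-w_i|\ge\delta_1$, Step 2 gives
$$\int\chi F|\xi-Y|^2\lesssim\sum_i\int_{|v-w_i|\ge\delta_1}\chi F|q(v,w_i)|^2\lesssim\Lambda d.\tag{2.6}$$

*Step 4: $\beta$ is positive and comparable to $\Lambda$.* We have $|Y|\lesssim\Lambda\langle v\rangle$ and $|\nabla\chi|\le3|v|/R^2$. So we may expand the square in (2.6) and integrate $\chi Y\cdot\nabla f$ by parts:
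$$\int\chi F\big(|\xi|^2+|Y|^2\big)\le C\Lambda d-2\int f\operatorname{div}(\chi Y)\le6\beta\int\chi f+C\Lambda\big(\sqrt d+R^{-2}\big).\tag{2.7}$$

Because $|\beta|+|b|\asymp\Lambda$, we have $|b-\beta v|\gtrsim\Lambda$ on $B_K$ outside some ball of radius $\delta$. For small $d_0$ the same holds for $|Y|$. By (2.3), the left side of (2.7) is at least $2\int\chi|Y||\nabla f|\gtrsim\Lambda$. Taking $d_0$ small and $R_0$ large, we conclude that $\beta\asymp\Lambda$.

*Step 5: conclusion.* The map $v\mapsto(b+Z(v))/\beta$ is a contraction. Its fixed point $u$ satisfies $|u|\lesssim1$ and $Y(u)=0$. Therefore
$$|Y+\beta(v-u)|=|Z(v)-Z(u)|\lesssim\sqrt d\,\beta|v-u|.$$
In particular $|Y|\ge\beta|v-u|/2$, so (2.7) gives (2.2). Combining this with (2.6), we obtain $\int\chi F|\eta|^2\lesssim\beta d$.

This also bounds the angular term of (2.1) on any ball of fixed radius. Outside a large fixed ball we have $\delta_1\le|v-w_1|\lesssim|v-u|$, and we use the identity
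$$(v-u)\times\eta=(w_1-u)\times\eta+q(v,w_1)+(v-w_1)\times(e_1-Z(u)).$$
Since $|e_1-Z(u)|\lesssim\beta\sqrt d$, estimates (2.6) and (2.2) complete the proof of (2.1). ∎

## 3. A logarithmic Sobolev inequality with degenerate mobility

Constants in this section do not depend on $\gamma$ or $H_0$. For $s\in\mathbb R$ and $r\ge0$, put
$$m_s(r)=\frac1{1+e^{r^2/2-s}}=\sin^2\theta_s(r),\qquad G_s=m_s(1-m_s),$$
$$a_s=\min(1,e^s),\qquad\ell_s=\sqrt{1+s_+},\qquad\omega_s(r)=1+|r^2/2-s_+|.$$
All angles lie in $[0,\pi/2]$. We also allow $m_{-\infty}=0$ and $m_{+\infty}=1$. Note that
$$\partial_sm_s=G_s,\qquad2\partial_s\theta_s=\sqrt{G_s},\qquad2\theta_s'+r\sqrt{G_s}=0.$$

In the variable $x=r^2/2$ we have $G_s\asymp a_se^{-|x-s_+|}$ and $m_s\asymp a_se^{-(x-s_+)_+}$. Hence, for each fixed $j\ge1$ and all $L\in[2\ell_s,\infty]$,
$$\int_0^Lm_sr^jdr\asymp a_s\ell_s^{j+1},\qquad\int_0^LG_sr^jdr\asymp\int_0^L\omega_sG_sr^jdr\asymp a_s\ell_s^{j-1}.\tag{3.1}$$

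For $g=\sin^2\theta$ we have two pointwise bounds:
$$(\theta-\theta_s)^2\lesssim|g-m_s|,\tag{3.2}$$
$$\operatorname{kl}(g,m_s)\lesssim(\theta-\theta_s)^2\Big(\omega_s+\log_+\frac g{a_s}\Big)\lesssim(g+m_s)\,\omega_s+g\log_+\frac g{a_s}.\tag{3.3}$$
The first follows from $g-m_s=\sin(\theta-\theta_s)\sin(\theta+\theta_s)$. For the second, apply the elementary inequality
$$x\log(x/y)-x+y\lesssim(\sqrt x-\sqrt y)^2\big(1+\log_+(x/y)\big)$$
to $(g,m_s)$ and to $(1-g,1-m_s)$. Then use $0\le\log(a_s/m_s)\le\omega_s$ and $-\log(1-m_s)\le\omega_s$.

We now fix $\mu\in\mathbb R$ and write $a=a_\mu$, $\ell=\ell_\mu$ and $N=a\ell^3$.

**Lemma 5.** *There is an absolute constant $C_0\ge4$ such that the following holds when $C_0\ell\le L<\infty$. Let $\theta:(0,L]\to[0,\pi/2]$ be locally absolutely continuous. Put $g=\sin^2\theta$, $G=g(1-g)$, $\zeta=2\theta'+r\sqrt G$, and*
$$I=\int_0^L\zeta^2r^2dr,\qquad p=\int_0^Lgr^3dr,\qquad p_s=\int_0^Lm_sr^3dr.$$
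*Then*
$$W:=\int_0^L\omega_\mu(\theta-\theta_\mu)^2r^2dr\lesssim\ell^2I+\frac{(p-p_\mu)^2}N.$$

**Proof.** Assume $I<\infty$.

*Step 1: $g$ is close to some $m_\nu$.* Let $r_*$ be the largest $r\in[3,L]$ with $g(r)\ge1/2$, or $r_*=3$ if there is none. Choose $\nu\in[-\infty,\infty]$ with $\theta_\nu(r_*)=\theta(r_*)$, and put $\psi=\theta-\theta_\nu$. We claim that
$$\int_0^L\psi^2r^2dr+\int_{r_*}^L\psi^2r^4dr\lesssim I.\tag{3.4}$$

If $r_*<L$, then $g\le1/2$ on $[r_*,L]$. There $z=\tan\theta-\tan\theta_\nu$ satisfies $z(r_*)=0$, $|z|\ge|\psi|$ and $2z'+rz=\zeta/(1-g)$. Integration by parts gives
$$4I\ge\int_{r_*}^L(2z'+rz)^2r^2dr\ge\int_{r_*}^L(r^2-6)z^2r^2dr\ge\frac13\int_{r_*}^L\psi^2r^4dr.$$

If $r_*=3$, put $r_1=3$. Otherwise let $r_1\in[3,r_*)$ be minimal such that $g\ge1/4$ on $[r_1,r_*]$. On this interval $z=\cot\theta-\cot\theta_\nu$ satisfies $z(r_*)=0$, $|z|\ge|\psi|$ and $2z'-rz=-\zeta/g$. Thus
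$$16I\ge\int_{r_1}^{r_*}(2z'-rz)^2r^2dr\ge6\int_{r_1}^{r_*}\psi^2r^2dr+2r_1^3\psi(r_1)^2.$$

It remains to treat $(0,r_1)$. If $r_1>3$, then $g$ rises from $1/4$ to at least $1/2$ on $[r_1,r_*]$. Since $\zeta^2\ge4rg'$,
$$I\ge4\int_{r_1}^{r_*}(g')_+r^3dr\ge r_1^3\gtrsim\int_0^{r_1}\psi^2r^2dr.$$
If $r_1=3$, then $\psi(3)^2\lesssim I$ and $2|\psi'|\le|\zeta|+3|\psi|$ on $(0,3]$. Gronwall's lemma gives
$$|\psi(r)|\lesssim|\psi(3)|+\int_r^3|\zeta|\lesssim\sqrt{I/r}.$$
This proves (3.4).

*Step 2: large deviations from $m_\mu$.* Put
$$n=\int_0^Lgr^2dr,\qquad n_\nu=\int_0^Lm_\nu r^2dr,\qquad X=N+I+p/\ell.$$
We have $g\le2m_\nu+2\psi^2$ and $m_\nu\le2g+2\psi^2$. We claim that
$$n+n_\nu\lesssim X.\tag{3.5}$$
By (3.4) it suffices to bound $n$. If $\mu\ge0$, then $n\le\ell^3+p/\ell\le X$. If $\mu<0$, then $\ell=1$ and $n\lesssim p+I+m_\nu(0)$. Moreover
$$m_\nu(0)\le e^2m_\nu(2)\lesssim\int_1^2m_\nu r^2dr\lesssim p+I.$$
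This proves (3.5).

Either $r_*=3$ or $m_\nu\ge1/2$ on $(0,r_*)$. So $r_*\lesssim1+X^{1/3}\lesssim\ell(X/N)^{1/2}$.

Integrating $\zeta^2\ge2rg'+r^2G$ against $r^2dr$ gives $\int_0^LGr^4dr\le I+6n$. Since $g\le2G$ beyond $r_*$, it follows that
$$\int_0^Lgr^4dr\le r_*p+2I+12n.$$
By (3.1) and (3.2),
$$W\lesssim\int_0^L(\ell^2+r^2)(g+m_\mu)r^2dr\lesssim\ell^2X+r_*p\lesssim\ell^2N+\ell^2I+\frac{p^2}N.$$
As $p_\mu\asymp\ell N$, this proves the lemma when $I\ge N$ or $p\ge2p_\mu$.

*Step 3: the case $I\le N$ and $p\le2p_\mu$.* Now $n_\nu\lesssim N\le\ell^3$, so $\min(L,\sqrt{2\nu_+})\lesssim\ell$. The constants so far do not depend on $C_0$. Fixing $C_0$ large, we obtain $\ell_\nu\lesssim\ell$ and $L\ge2\ell_\nu$. Also $r_*\lesssim\ell$, so (3.4) gives
$$\int_0^L\omega_\mu\psi^2r^2dr\lesssim\ell^2I.$$

By Taylor's formula, $|g-m_\nu|\le2\sqrt{G_\nu}\,|\psi|+\psi^2$. Since $rG_\nu=-m_\nu'$, we have $\int_0^LG_\nu r^4dr\le3n_\nu\lesssim N$. Therefore
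$$(p-p_\nu)^2\lesssim NI+\ell^2I^2\lesssim\ell^2NI.$$
It now suffices to prove
$$W':=\int_0^L\omega_\mu(\theta_\nu-\theta_\mu)^2r^2dr\lesssim\frac{(p_\nu-p_\mu)^2}N.\tag{3.6}$$

Let $\tau(s)=\int_{-\infty}^sa_{s'}\,ds'$ and $\Delta=|\tau(\nu)-\tau(\mu)|$. Then $\ell_s^2=\max(1,\tau(s))$, and (3.1) gives
$$|p_\nu-p_\mu|\asymp\Big|\int_{\tau(\mu)}^{\tau(\nu)}\max(1,\tau)\,d\tau\Big|\ge\frac{\ell^2\Delta}2.$$
So the right side of (3.6) is $\gtrsim\ell\Delta^2/a$.

If $|\nu-\mu|\le1$, then $\Delta\asymp a|\nu-\mu|$ and $|\theta_\nu-\theta_\mu|\lesssim|\nu-\mu|\sqrt{G_\mu}$. By (3.1), $W'\lesssim\ell\Delta^2/a$.

If $|\nu-\mu|>1$, then $\Delta\gtrsim a$ and $\Delta\ge|\nu_+-\mu_+|$. Hence $\omega_\mu\lesssim(\Delta/a)\,\omega_s$ for all $s$ between $\mu$ and $\nu$. By (3.2) and (3.1),
$$W'\lesssim\frac\Delta a\Big|\int_\mu^\nu\int_0^L\omega_sG_sr^2\,dr\,ds\Big|\lesssim\frac\Delta a\Big|\int_\mu^\nu a_s\ell_s\,ds\Big|\lesssim\frac{\ell\Delta^2}a.\qquad∎$$

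**Proposition 6.** *Let $C_0\ell\le L<\infty$ and $\theta\in H^1(B_L;[0,\pi/2])$. Put $g=\sin^2\theta$, $G=g(1-g)$ and $\zeta=2\nabla\theta+y\sqrt G$. Assume*
$$\int_{B_L}(g-m_\mu)|y|\,dy=0,\qquad\int_{B_L}(g+G|y|^2)\,dy\le AN.$$
*Then*
$$\int_{B_L}\operatorname{kl}(g,m_\mu)\,dy\le C(A)\,\mathcal J,\qquad\mathcal J:=\int_{B_L}\big(\ell^2|\zeta|^2+|y\times\zeta|^2\big)\,dy.$$

**Proof.** Constants may now depend on $A$. For $\sigma\in\mathbb S^2$ let $p(\sigma)=\int_0^Lg(r\sigma)r^3dr$. Its average over the sphere is $p_\mu$.

Note that $y\times\nabla g=\sqrt G\,y\times\zeta$. The Sobolev–Poincaré inequality for $W^{1,1}(\mathbb S^2)\subset L^2(\mathbb S^2)$ gives
$$\|p-p_\mu\|_{L^2(\mathbb S^2)}\lesssim\|\nabla_\sigma p\|_{L^1(\mathbb S^2)}\le\int_{B_L}|y|\sqrt G\,|y\times\zeta|\,dy\le\sqrt{AN\mathcal J}.$$
Put $\psi=\theta-\theta_\mu$. Applying Lemma 5 on almost every ray and integrating in $\sigma$, we get
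$$\int_{B_L}\omega_\mu\psi^2\lesssim\mathcal J.$$
If $\mu\ge0$, then $a=1$ and (3.3) finishes the proof.

If $\mu<0$, then $N=a$ and $\omega_\mu=1+|y|^2/2$. Since $g\le2a+2\psi^2$, (3.3) gives
$$\operatorname{kl}(g,m_\mu)\lesssim\omega_\mu\psi^2+a^{-2/3}|\psi|^{10/3}.$$
By (3.2), $\|\psi\|_2^2\lesssim a$. Since $2|\nabla\psi|\le|\zeta|+|y||\psi|$, we also have $\|\psi\|_{H^1(B_L)}^2\lesssim\mathcal J$. The Sobolev embedding on $B_L$ is uniform for $L\ge1$, so
$$\int_{B_L}|\psi|^{10/3}\le\|\psi\|_2^{4/3}\|\psi\|_6^2\lesssim a^{2/3}\mathcal J.\qquad∎$$

## 4. Proof of Theorem 1

Write $F_\varepsilon=M_\varepsilon(1-\varepsilon M_\varepsilon)$ and $E(h)=\frac12\int h|v|^2$.

**Lemma 7.** *One has $T^2\asymp1-\varepsilon/\varepsilon_{\rm sat}$. If $f$ is as in Theorem 1, then $\mathcal H(f|M_\varepsilon)\lesssim T$, and every Fermi–Dirac state $M$ of temperature $1/\beta$ satisfies*
$$\mathcal H(f|M)\gtrsim\beta T\,\mathcal H(f|M_\varepsilon).\tag{4.1}$$

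**Proof.** Write $\varepsilon M_\varepsilon(v)=m_s(|v|/\sqrt T)$. By (3.1), the normalization gives $T^{3/2}a_s\ell_s^3\asymp\varepsilon\asymp T^{5/2}a_s\ell_s^5$. Hence
$$T\asymp\ell_s^{-2},\qquad a_s\asymp\varepsilon,\qquad\int F_\varepsilon\asymp\int F_\varepsilon\langle v\rangle^5\asymp T.\tag{4.2}$$

If $s\ge0$, then $\mathsf s(m_s)\lesssim\omega_sG_s$, so $\mathcal H(f|M_\varepsilon)\le S(M_\varepsilon)\lesssim T$. If $s<0$, then $T\asymp1$, and (3.3) gives $\mathcal H(f|M_\varepsilon)\lesssim1+\int f\log_+f\lesssim T$.

Let $r_0$ be the median of $|v|$ under $F_\varepsilon\,dv$, and define
$$\widetilde M=M_\varepsilon-F_\varepsilon\operatorname{sgn}(|v|-r_0).$$
This function has values in $[0,1/\varepsilon]$, mass $1$ and momentum $0$. Under the probability measure proportional to $F_\varepsilon\,dv$, the variable $x=|v|^2/(2T)$ has density comparable to $\ell_s^{-1}\sqrt x\,e^{-|x-s_+|}\lesssim1$. Therefore
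$$\Delta E:=E(M_\varepsilon)-E(\widetilde M)=\frac12\int F_\varepsilon\,\big||v|^2-r_0^2\big|\gtrsim T\int F_\varepsilon\gtrsim T^2.$$
Since $\operatorname{kl}(x,y)\le(x-y)^2/(y(1-y))$, we also have $\mathcal H(\widetilde M|M_\varepsilon)\le\int F_\varepsilon\lesssim T$.

On functions $h$ of mass $1$ and momentum $0$, the quantity $\mathcal H(h|M)$ equals $\beta E(h)-S(h)$ plus a constant. Consequently
$$\mathcal H(f|M)=\mathcal H(f|M_\varepsilon)+\mathcal H(M_\varepsilon|M),$$
$$\mathcal H(M_\varepsilon|M)\ge\mathcal H(M_\varepsilon|M)-\mathcal H(\widetilde M|M)=(\beta-1/T)\,\Delta E-\mathcal H(\widetilde M|M_\varepsilon).$$
If $\beta T$ exceeds a large constant, the last expression is $\gtrsim\beta T^2\gtrsim\beta T\,\mathcal H(f|M_\varepsilon)$. Otherwise (4.1) follows from the first identity.

Finally, among functions $0\le h\le1/\varepsilon$ of mass $1$, the energy is minimized by a saturated ball $h_0$, and $E(h_0)=\frac32(\varepsilon/\varepsilon_{\rm sat})^{2/3}$. So $\frac32-E(h_0)\ge\Delta E\gtrsim T^2$. For $s\ge0$, the inequality $\mathcal H(h_0|M_\varepsilon)\ge0$ gives $\frac32-E(h_0)\le TS(M_\varepsilon)\lesssim T^2$. For $s<0$, the bound $\frac32-E(h_0)\lesssim T^2$ is trivial. ∎

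**Proof of (a) and (b).** We show that, for all $R\ge1$,
$$T\,\mathcal H(f|M_\varepsilon)\lesssim R^\alpha D(f)+\int_{|v|>R}f|v|^2+e^{-cR^2}.\tag{4.3}$$
The left side is $\lesssim1$. We may therefore assume $R\ge R_0$ and $d=R^\alpha D(f)\le d_0$, and we may enlarge $R_0$.

Take $\beta$ and $u$ from Proposition 4. We may assume $|u|\le R$. Set
$$y=\sqrt\beta\,(v-u),\qquad g(y)=\varepsilon f(v)=\sin^2\theta(y),\qquad L=2R\sqrt\beta.$$
By (2.2), $F|\xi|^2$ is locally integrable, so $\theta\in H^1_{\rm loc}$. The field $\zeta$ of Proposition 6 equals $\sqrt{\varepsilon F/\beta}\;\eta$.

By the energy bound and uniform integrability,
$$\int_{B_L}g|y|\,dy=\varepsilon\beta^2\int_{B_{2R}(u)}f|v-u|\,dv\asymp\varepsilon\beta^2.$$
The function $s\mapsto\int_{B_L}m_s|y|\,dy$ increases continuously from $0$. When $C_0\ell_s=L$, it is $\gtrsim L^4\ge R_0^4\beta^2$. So for large $R_0$ there is $\mu$ with $C_0\ell_\mu\le L$ and $\int_{B_L}(g-m_\mu)|y|=0$.

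By (3.1), $a\ell^4\asymp\varepsilon\beta^2$. Recall that $\varepsilon\lesssim1\lesssim\beta$, and that $a=1$ or $\ell=1$. It follows that
$$\ell^2\lesssim\beta,\qquad\varepsilon\lesssim a\lesssim\varepsilon\beta^2,\qquad N=a\ell^3\gtrsim\varepsilon\beta^{3/2}.$$

Let $M(v)=\varepsilon^{-1}m_\mu(|y|)$. Since $\chi\gtrsim1$ on $B_{2R}(u)$, (2.2) gives
$$\int_{B_L}(g+G|y|^2)\,dy\lesssim\varepsilon\beta^{3/2}\lesssim N.$$
Proposition 6 and (2.1) now yield
$$\frac1\varepsilon\int_{B_{2R}(u)}\operatorname{kl}(\varepsilon f,\varepsilon M)\,dv\lesssim\int_{B_{2R}(u)}F\big(|\eta|^2+|(v-u)\times\eta|^2\big)\,dv\lesssim\beta d.$$

Outside $B_{2R}(u)$ we have $|v|\ge R$, $\omega_\mu\lesssim|y|^2\lesssim\beta|v|^2$ and $m_\mu\le ae^{-|y|^2/4}$. By (3.3), the contribution of this region to $\mathcal H(f|M)$ is
$$\lesssim\int_{|v|>R}f\big(\beta|v|^2+\log_+f\big)+\sqrt\beta\,e^{-\beta R^2/2}.$$
To bound the logarithmic term, note that $4|\nabla\sqrt f|^2\le F|\xi|^2$ and $\chi\ge\langle v\rangle^{-3}$. So (2.2) and the Sobolev inequality give $\|\langle v\rangle^{-3}f\|_{L^3}\lesssim\beta$. From the pointwise bound
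$$f\log_+f\le\beta|v|^2f+f^3e^{-2\beta|v|^2}$$
we deduce $\int_{|v|>R}f\log_+f\lesssim\beta\int_{|v|>R}f|v|^2+e^{-cR^2}$. Altogether,
$$\mathcal H(f|M)\lesssim\beta\Big(d+\int_{|v|>R}f|v|^2+e^{-cR^2}\Big).$$
By (4.1) the factor $\beta$ cancels, and (4.3) follows.

For $\gamma\ge0$ we have $\alpha=0$, and letting $R\to\infty$ gives (a). For $\gamma<0$, (4.3) gives
$$T\,\mathcal H(f|M_\varepsilon)\le C_k\big(R^\alpha D(f)+R^{2-k}\mathfrak m_k(f)\big).$$
This also holds trivially for $0<R<1$. Optimizing in $R$ gives (b). ∎

**Proof of (c).** Let $\varphi=v_1v_2/\langle v\rangle^2$ and $f=M_\varepsilon+\tau F_\varepsilon\varphi$, with $0<\tau<1$. By parity $f$ is normalized, and $f\le2M_\varepsilon\lesssim1$ by (4.2). We have
$$\xi=-\frac vT+\nabla\log\frac{1+\tau(1-\varepsilon M_\varepsilon)\varphi}{1-\tau\varepsilon M_\varepsilon\varphi}.$$
For fixed $\varepsilon$, the logarithm equals $\tau\varphi+O(\tau^2)$ in $W^{2,\infty}$. So for small $\tau$ we have $|q|\lesssim\tau|v-w|^2$, and (4.2) gives $D(f)\lesssim\tau^2T^2$.

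On the other hand, $\tau^{-2}\mathcal H(f|M_\varepsilon)\to\frac12\int F_\varepsilon\varphi^2$ as $\tau\to0$. With $s$ as in Lemma 7, the shell $s_++1\le|v|^2/(2T)\le s_++2$ carries a fixed fraction of $\int F_\varepsilon$, and $|v|\asymp1$ there. Hence this limit is $\gtrsim T$. ∎

## 5. Proof of Theorem 2

For normalized $f$ one has $-S(f)-\log\varepsilon-\int f\log f\in[-1,0]$. By (1.2), $\int f(t)\log f(t)\le H_0+1$ for all $t$. So Theorem 1 applies uniformly in time, and (a) follows from (1.2) and Gronwall's lemma.

For (b) we use slowly growing moments, following Toscani and Villani [TV]. Constants may now depend on $k$ and $\mathfrak m_k(f_{\rm in})$.

**Lemma 8.** *Under the assumptions of Theorem 2(b), $\mathfrak m_k(f(t))\lesssim(1+t)^{(k-2)/(1+\alpha)}$.*

**Proof.** Put $j=k-2\ge4$ and $\kappa=1+\alpha\le4$. For $n\ge1$ let
$$z=\min(\langle v\rangle,n),\qquad\varphi=\int_0^{\langle v\rangle}\min(r,n)^j\,r\,dr\asymp\langle v\rangle^2z^j.$$
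Up to a combination of $1$ and $|v|^2$, the function $\varphi$ is compactly supported. It is therefore an admissible test function. Since $\nabla\varphi=z^jv$,
$$(v-w)\times(\nabla\varphi-\nabla\varphi_*)=(z^j-z_*^j)\,v\times w.$$

For $|v-w|\le1$, this vector is $O(z^j|v-w|^2)$ and $z\asymp z_*$. By Cauchy–Schwarz, this region contributes at most $C\sqrt{D(f)}\int fz^j$ to (1.1).

By symmetry, the region $|v-w|>1$ contributes
$$-\iint_{|v-w|>1}|v-w|^\gamma F_*\,(z^j-z_*^j)\,V\cdot\nabla f,\qquad V=(v\times w)\times(v-w).$$
The symmetrization is legitimate when $D(f)<\infty$. Indeed, the integrand of (1.1) is integrable and vanishes unless $|v|\le n$ or $|w|\le n$. On each of these two sets, one of its two halves is integrable because $f\in W^{1,1}_{\rm loc}$ has finite energy.

The field $V$ is tangent to the spheres centred at $w$. Integrating by parts on these spheres gives $\iint_{|v-w|>1}fF_*\,\Gamma$, where
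$$\Gamma=|v-w|^{-\alpha}\Big[2\,(w-v)\cdot w\,(z^j-z_*^j)+j\,z^j\,\frac{|v\times w|^2}{\langle v\rangle^2}\,\mathbf 1_{\{\langle v\rangle<n\}}\Big].$$
We claim that $\Gamma\le C\langle w\rangle^2\langle v\rangle^{1-\alpha}z^j$. The first term in the bracket is nonpositive when $|w|\ge|v|$. If $|v-w|\ge|v|/2$, the claim then follows from $|v-w|\gtrsim\langle v\rangle$. If $1<|v-w|<|v|/2$, then $\langle w\rangle\asymp\langle v\rangle$ and
$$\Gamma\le C|v-w|^{2-\alpha}z^j\le C\langle v\rangle^{3-\alpha}z^j,$$
which proves the claim.

Let $X=\int f\varphi\gtrsim1$. Hölder's inequality for the measure $f\langle v\rangle^2dv$, which has mass $4$, gives
$$X'\le CX^{1-\kappa/j}+C\sqrt D\,X^{1-2/j}.$$
Since $\kappa-2\le\kappa/2$, this implies $(X^{\kappa/j})'\le C(1+DX^{\kappa/j})$. By (1.2) and Lemma 7, $\int_0^\infty D\,dt\lesssim1$. Gronwall's lemma gives $X^{\kappa/j}\lesssim1+t$, uniformly in $n$. Let $n\to\infty$. ∎

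The function $h(t)=T\,\mathcal H(f(t)|M_\varepsilon)$ is nonincreasing, and $h(0)\lesssim1$. By (1.2), Theorem 1(b) and Lemma 8,
$$h'\le-cT(1+t)^{-\frac\alpha{1+\alpha}}\,h^{1+\frac\alpha{k-2}}\qquad\text{a.e.}$$
As long as $h>0$, integration gives $h^{-\alpha/(k-2)}\gtrsim T(1+t)^{1/(1+\alpha)}$. This is Theorem 2(b). ∎

## 6. Proof of Theorem 3

Here $\varepsilon=1$ and $\gamma=-3$. Let $\mathcal E$ consist of the Fermi–Dirac states, the indicator functions of balls, and $0$. The superlevel sets of these functions are balls, so $\mathcal E$ is bounded in $BV_{\rm loc}$. Hence any subset of $\mathcal E$ on which $\mathfrak m_2$ is bounded is relatively compact in $L^1(\mathbb R^3)$.

**Lemma 9.** *If $0\le f_n\le1$, $\sup_n\mathfrak m_2(f_n)<\infty$ and $D(f_n)\to0$, then a subsequence converges in $L^1(\mathbb R^3)$ to an element of $\mathcal E$.*

**Proof.** We may assume that the masses are bounded below. The mean velocities are then bounded. The variances are bounded above, and also bounded below because $f_n\le1$. After normalization, the $f_n$ therefore satisfy the hypotheses of Proposition 4 with a common $H_0$ and with $R=R_0$, for large $n$.

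Returning to the original variables, we obtain $\beta_n\ge c>0$ and bounded $u_n$. By (2.1), (2.2) and Cauchy–Schwarz, on every ball $B$,
$$\int_B|v-u_n|\,\big|\nabla f_n+\beta_n(v-u_n)F_n\big|\to0,\qquad\beta_n\int_BF_n|v-u_n|^2=O(1).$$
In particular, $\int_B|v-u_n||\nabla f_n|$ is bounded. Along a subsequence, $u_n\to u$, $\beta_n\to\beta\in(0,\infty]$ and $f_n\to f$ in $L^1$. By the first relation, $f$ is radial and nonincreasing about $u$.

If $\beta<\infty$, then $\nabla f=-\beta(v-u)f(1-f)$ away from $u$, so $f$ is a Fermi–Dirac state. If $\beta=\infty$, then $f(1-f)=0$, so $f$ is the indicator function of a ball. ∎

We also use the following observation.

$(*)$ *Let $\Omega$ be a finite measure space and let $0\le h_n\le1$ on $\Omega\times\mathbb R^3$, with $e_n=\int h_n\langle v\rangle^2dv$ bounded in $L^1(\Omega)$. Suppose that at almost every point of $\Omega$ we have $h_n\rightharpoonup h$ weak-$*$ in $L^\infty_v$, and every subsequence with bounded $e_n$ is relatively compact in $L^1_v$. Then $h_n\to h$ in $L^1(\Omega\times\mathbb R^3)$.*

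Indeed, for each $K$ we have $\mathbf 1_{\{e_n\le K\}}\|h_n-h\|_{L^1_v}\to0$ a.e., while $|\{e_n>K\}|\le C/K$. This gives convergence on bounded sets of velocities. The energy bound controls large velocities.

*Step 1: limits are local equilibria.* Let $t_n\to\infty$ and $f_n=f(t_n+\cdot)$. Along a subsequence, $f_n\rightharpoonup g$ weak-$*$. The bound $\mathsf s(f)\le Cf^{3/4}$ and the energy bound show that the total entropy is bounded, with uniformly small tails in $v$. By (1.2), $D(f_n)\to0$ in $L^1((0,\infty)\times\mathbb T^3)$.

Let $\rho=\int f\,dv$. Since $f\le1$ has bounded energy, $\rho\in L^\infty_tL^{5/3}_x$. For $\varphi\in C^2_c(B_K)$, Cauchy–Schwarz in (1.1) gives
$$|\langle Q(f),\varphi\rangle|\le C_K\|\varphi\|_{C^2}\sqrt{\rho\,D(f)}.\tag{6.1}$$
Thus $Q(f_n)\to0$ in $L^{5/4}_{\rm loc}(dt\,dx;W^{-3,5/4}_{\rm loc})$. So $g$ solves the free transport equation, and $g(t,x,v)=g_0(x-tv,v)$ for some $g_0$.

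We now apply the averaging lemma of [DLM]: if $1<p\le2$, $f_n$ is bounded in $L^p_{\rm loc}$, and $(\partial_t+v\cdot\nabla_x)f_n$ is bounded in $L^p_{\rm loc}(dt\,dx;W^{-m,p}_{\rm loc})$, then $\int f_n\varphi\,dv$ is relatively compact in $L^p_{\rm loc}$ for every $\varphi\in C_c^\infty$.

After a further extraction, for a.e. $(t,x)$ we have $f_n(t,x,\cdot)\rightharpoonup g(t,x,\cdot)$ and $D(f_n(t,x,\cdot))\to0$. By Lemma 9 and $(*)$,
$$f_n\to g\quad\text{in }L^1((0,1)\times\mathbb T^3\times\mathbb R^3).$$
By Fatou's lemma, $\liminf_n\mathfrak m_2(f_n(t,x,\cdot))<\infty$ a.e. So Lemma 9 also gives $g(t,x,\cdot)\in\mathcal E$ for a.e. $(t,x)\in(0,\infty)\times\mathbb T^3$.

*Step 2: limits are homogeneous.* Let $\bar g(v)=\int g_0\,dx$. By Fourier series in $x$ and the Riemann–Lebesgue lemma,
$$\int g(t)\varphi\,dv\to\int\bar g\varphi\,dv\quad\text{in }L^2(\mathbb T^3)\text{ as }t\to\infty,$$
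for every $\varphi\in C_c^\infty(\mathbb R^3)$. Choose $s_n\to\infty$ such that $g(s_n,x,\cdot)\in\mathcal E$ for a.e. $x$. By the compactness property of $\mathcal E$ and $(*)$, a subsequence of $g(s_n)$ converges to $\bar g$ in $L^1$. But $\|g(t)-\bar g\|_{L^1}$ does not depend on $t$. Hence $g=\bar g\in\mathcal E$.

*Step 3: the limit is unique.* Mass, momentum and entropy are continuous under $L^1$ convergence with bounded energy. So $\bar g$ has the mass and momentum of $f_{\rm in}$, and its entropy is $S_\infty=\lim_{t\to\infty}\iint\mathsf s(f(t))>0$. In particular, $\bar g$ is a Fermi–Dirac state.

If two Fermi–Dirac states $M_1,M_2$ have the same mass, momentum and entropy, then
$$\mathcal H(M_1|M_2)=\beta_2\big(E(M_1)-E(M_2)\big),\qquad\mathcal H(M_2|M_1)=\beta_1\big(E(M_2)-E(M_1)\big).$$
Both quantities are nonnegative, so $M_1=M_2$. Thus $M_\infty:=\bar g$ does not depend on the sequence $(t_n)$, and
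$$\int_0^1\|f(t+s)-M_\infty\|_{L^1}\,ds\to0\qquad(t\to\infty).$$

*Step 4: convergence at all times.* By (1.3), (6.1) and (1.2), the function $t\mapsto\iint f\varphi$ is uniformly continuous on $[0,\infty)$ for every test function $\varphi(x,v)$. Hence $f(t)\rightharpoonup M_\infty$.

The function $\mathsf s(x)+2x^2$ is concave on $[0,1]$. Since the tails in $v$ are uniformly small,
$$\limsup_{t\to\infty}\iint\big(\mathsf s(f(t))+2f(t)^2\big)\le\iint\big(\mathsf s(M_\infty)+2M_\infty^2\big).$$
The entropies converge, so $\limsup_{t\to\infty}\|f(t)\|_2\le\|M_\infty\|_2$. Thus $f(t)\to M_\infty$ in $L^2$. By the energy bound, the convergence also holds in $L^1$. ∎

## References

[ABDL1] R. Alonso, V. Bagland, L. Desvillettes, B. Lods, *About the use of entropy production for the Landau–Fermi–Dirac equation*, J. Stat. Phys. 183 (2021), Paper 10.

[ABDL2] R. Alonso, V. Bagland, L. Desvillettes, B. Lods, *About the Landau–Fermi–Dirac equation with moderately soft potentials*, Arch. Ration. Mech. Anal. 244 (2022), 779–875.

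[ABL] R. Alonso, V. Bagland, B. Lods, *Long time dynamics for the Landau–Fermi–Dirac equation with hard potentials*, J. Differential Equations 270 (2021).

[AL] R. Alonso, B. Lods, *An entropy-level method for quantitative time-asymptotic in the Fokker–Planck model for fermions – appearance of non saturation*, arXiv:2609.33396.

[Ba] V. Bagland, *Well-posedness for the spatially homogeneous Landau–Fermi–Dirac equation for hard potentials*, Proc. Roy. Soc. Edinburgh Sect. A 134 (2004).

[Bo] T. Borsoni, *Extending Cercignani's conjecture results from Boltzmann to Boltzmann–Fermi–Dirac equation*, J. Stat. Phys. (2024); arXiv:2304.11956.

[D1] L. Desvillettes, *Entropy dissipation estimates for the Landau equation in the Coulomb case and applications*, J. Funct. Anal. 269 (2015).

[D2] L. Desvillettes, *Some remarks about the link between the Fisher information and Landau or Landau–Fermi–Dirac entropy dissipation*, arXiv:2401.02877.

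[DLM] R. J. DiPerna, P.-L. Lions, Y. Meyer, *$L^p$ regularity of velocity averages*, Ann. Inst. H. Poincaré Anal. Non Linéaire 8 (1991).

[DV] L. Desvillettes, C. Villani, *On the spatially homogeneous Landau equation for hard potentials, Part II*, Comm. Partial Differential Equations 25 (2000).

[GGZ] W. Golding, M. P. Gualdani, N. Zamponi, *Existence of smooth solutions to the Landau–Fermi–Dirac equation with Coulomb potential*, arXiv:2107.10463.

[GH] W. Golding, C. Henderson, *Global smooth solutions to the inhomogeneous Landau–Fermi–Dirac equation*, arXiv:2608.31071.

[Lu] X. Lu, *On spatially homogeneous solutions of a modified Boltzmann equation for Fermi–Dirac particles*, J. Stat. Phys. 105 (2001).

[LW] X. Lu, B. Wennberg, *On stability and strong convergence for the spatially homogeneous Boltzmann equation for Fermi–Dirac particles*, Arch. Ration. Mech. Anal. 168 (2003).

[Sa] P. Sampaio, *Global solutions to the Landau–Fermi–Dirac equation*, arXiv:2410.12681.

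[TV] G. Toscani, C. Villani, *On the trend to equilibrium for some dissipative systems with slowly increasing a priori bounds*, J. Stat. Phys. 98 (2000).
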